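\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\varphi}
\newcommand{\dive}{\operatorname{div}}

\title[A short existence proof for Choquard MFG]{A short existence proof for ergodic Mean-Field Games with Choquard coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Bernardini and Cesaroni for ergodic Mean-Field Games in $\R^N$ with a confining potential and an attractive Riesz interaction. Harnack's inequality bounds the density of the players by an explicit power of the supremum of the coupling. This bound defines a weakly compact set of densities, on which an equilibrium is found by minimizing the ergodic constant plus the interaction energy. The coupling is not regularized, there is no blow-up analysis of the system, and only textbook results are quoted. For small masses the proof covers Riesz kernels of every order, including the Hardy-Littlewood-Sobolev critical and supercritical ones, which the original theorem excludes.
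\end{abstract}

\maketitle

\section{Introduction}

Fix $M>0$, $\g>1$ and $\al\in(0,N)$, and let $K_\al(x)=|x|^{\al-N}$ be the Riesz kernel. This paper concerns the Mean-Field Game (MFG) system
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+\frac1\g|\nabla u|^\g+\la=V(x)-K_\al\ast m\\
-\Delta m-\dive(m|\nabla u|^{\g-2}\nabla u)=0\\
\int_{\R^N}m=M,\quad m\ge0
\end{cases}\quad\text{in }\R^N,
\end{equation}
to be solved for two functions $u,m$ and a real number $\la$. Unless we set $V\equiv0$, the potential is locally H\"older continuous and, for some $b,C_V>0$,
\begin{equation}\label{V}
C_V^{-1}(\max\{|x|-C_V,0\})^b\le V(x)\le C_V(1+|x|)^b\qquad\text{for all }x\in\R^N.
\end{equation}

Systems of this kind go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC}. The Hamilton-Jacobi-Bellman equation gives the optimal long-run cost $\la$ and the optimal drift of a single player. The Kolmogorov equation requires the population $m$ to be stationary under that drift. In \eqref{mfg} the players are confined by $V$ and attract one another. For $\g=2$ the Hopf-Cole substitution leads to the Choquard equation with prescribed mass. Attractive couplings of local type were studied in \cite{Cir,CC}, and system \eqref{mfg} by Bernardini and Cesaroni \cite{BC}.

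As in \cite{BC}, a solution $(u,m,\la)$ is called \emph{classical} if $u\in C^2(\R^N)$ and $m\in W^{1,p}(\R^N)$ for all $p\in(1,\infty)$, the second equation being understood weakly. The natural integrability conditions are
\begin{equation}\label{integr}
m|\nabla u|^\g,\quad Vm,\quad |\nabla u||\nabla m|\ \in L^1(\R^N).
\end{equation}
With $\g'=\frac{\g}{\g-1}$, two exponents are singled out in \cite{BC}: the mass-critical exponent $\al=N-\g'$ and the Hardy-Littlewood-Sobolev (HLS) critical exponent $\al=N-2\g'$. Below the second one, the system without potential cannot be solved.

\begin{theorem}[{\cite[Theorem 1.1]{BC}}]\label{nonex}
Let $V\equiv0$ and $0<\al<N-2\g'$. Then no solution $(u,m,\la)\in C^2(\R^N)\times W^{1,\frac{2N}{N+\al}}(\R^N)\times\R$ of \eqref{mfg} satisfies both \eqref{integr} and $u(x)\to+\infty$ as $|x|\to\infty$.
\end{theorem}

Our purpose is to give a simple proof of the main result of \cite{BC}, the existence theorem, in the following stronger form.

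\begin{theorem}\label{main}
Let $\al\in(0,N)$ and let $V$ be a locally H\"older continuous function satisfying \eqref{V}.
\begin{itemize}
\item[i.] If $\al>N-\g'$, then \eqref{mfg} has a classical solution for every $M>0$.
\item[ii.] If $\al\le N-\g'$, then there is $M_0=M_0(N,\al,\g,C_V,b)>0$ such that \eqref{mfg} has a classical solution for every $M\in(0,M_0)$.
\end{itemize}
In both cases the solution satisfies \eqref{integr}, $\sqrt m\in W^{1,2}(\R^N)$, and
\begin{equation}\label{growth}
|\nabla u(x)|\le C(1+|x|)^{\frac b\g},\qquad u(x)\ge C^{-1}(1+|x|)^{\frac b\g+1},
\end{equation}
with $C=C(C_V,b,\g,N,\la,\al)$.
\end{theorem}

For $\al>N-2\g'$ this is \cite[Theorem 1.2]{BC}. The range $\al\le N-2\g'$ is not covered there. Thus the obstruction in Theorem \ref{nonex} disappears for small masses once the players are confined.

The proof in \cite{BC} mollifies the coupling and applies Schauder's theorem to a set of densities bounded in $L^{2N/(N+\al)}$. The invariance of this set rests on Sobolev estimates for the Kolmogorov equation and on the HLS inequality. The compactness of the map and the removal of the mollifier rest on an $L^\infty$ bound for $m$, obtained by adapting the blow-up analysis of \cite[Theorem 4.1]{CC}. The whole-space theory of each of the two equations is imported from \cite{BM,CC,Ich,MPR}. Later proofs minimize an energy over pairs of densities and fluxes and then recover $u$ by duality. This is done in \cite{Ber} for $\al>N-\g'$, in \cite{KTZZ} for $\al=N-\g'$, and in \cite{KTZ} down to the HLS-critical exponent, but in bounded domains. The paper \cite{KTZZ} also finds the sharp mass threshold for the existence of minimizers; we make no claim that our $M_0$ is sharp.

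Our argument has two steps. First, we replace $K_\al\ast m$ by a given function $f$ with $0\le f\le L$. Where most of the mass lies, the optimal drift is at most of order $L^{1/\g'}$. By Harnack's inequality, the stationary probability density $\rho_f$ then cannot concentrate on scales below $L^{-1/\g'}$, and we obtain
\[
\|\rho_f\|_\infty\le CL^{\frac N{\g'}},\qquad\text{hence}\qquad \|K_\al\ast(M\rho_f)\|_\infty\le C_0ML^{\frac{N-\al}{\g'}}.
\]
The last quantity is at most $L$ if $\al>N-\g'$ and $L$ is large, or if $L=1$ and $M$ is small. These are the two cases of Theorem \ref{main}. Second, we minimize the ergodic constant plus the interaction energy over the densities that obey the same pointwise bound as $\rho_f$. Since $K_\al$ is positive definite, a one-line computation shows that every minimizer is an equilibrium. This step is an instance of Toland's duality for differences of convex functionals \cite{Tol}. It requires neither uniqueness of $\rho_f$ nor its continuous dependence on $f$.

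Section \ref{sec2} proves the standard facts that we need and then the bound on $\rho_f$. Section \ref{sec3} contains, for completeness, a condensed version of the proof of Theorem \ref{nonex} given in \cite{BC}; it is not used afterwards. Theorem \ref{main} is proved in Section \ref{sec4}.

We write $H(p)=\frac1\g|p|^\g$, so that $\nabla H(p)=|p|^{\g-2}p$, and
\[
\G_u\p=-\Delta\p+\nabla H(\nabla u)\cdot\nabla\p .
\]
The Kolmogorov equation says that $\int m\,\G_u\p=0$ for all test functions $\p$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,\al,\g,C_V,b$, and $C_s$ may also depend on $s$. Functions on a torus $\T=\R^N/\ell\Z^N$ are identified with periodic functions on $\R^N$.

\section{Preliminaries}\label{sec2}

The lemmas in the first three subsections are known. We prove them so that the paper depends only on textbook material \cite{GT,St}.

\subsection{The Kolmogorov equation}

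For a vector field $\beta$, consider
\begin{equation}\label{kolm}
-\Delta\rho-\dive(\rho\beta)=0.
\end{equation}
We use Harnack's inequality \cite[Theorem 8.20]{GT} in the following form. If $\rho\in W^{1,2}(B_{4r}(x))$ is a nonnegative weak solution of \eqref{kolm} and $|\beta|\le a/r$ in $B_{4r}(x)$, then
\begin{equation}\label{harnack}
\|\rho\|_{L^\infty(B_r(x))}\le C(N,a)\,r^{-N}\int_{B_r(x)}\rho .
\end{equation}

\begin{lemma}\label{perK}
If $\beta\in L^\infty(\T;\R^N)$, then some probability density $\rho\in W^{1,2}(\T)$ solves \eqref{kolm} weakly.
\end{lemma}

\begin{proof}
As a map from $W^{1,2}(\T)$ to its dual, the operator in \eqref{kolm} is a compact perturbation of the isomorphism $1-\Delta$. It is not onto, because its range annihilates the constants. By the Fredholm alternative there is a solution $\rho\ne0$. Testing with $\p_\e=\min\{\rho^+/\e,1\}$ gives
\[
\int_\T|\nabla\p_\e|^2\le\int_{\{0<\rho<\e\}}|\beta||\nabla\p_\e| ,
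\]
so $\nabla\p_\e\to0$ in $L^2$ as $\e\to0$. Hence $\mathbf 1_{\{\rho>0\}}=\lim\p_\e$ is constant. Thus $\rho$ does not change sign and can be normalized.
\end{proof}

\begin{lemma}\label{regK}
Let $\rho\ge0$ solve \eqref{kolm} in $\R^N$ in the sense of distributions. Assume that $|\beta|$ is bounded by a polynomial and that $(1+|x|)^s\rho\in L^\infty(\R^N)$ for every $s>0$. Then $\rho\in W^{1,p}(\R^N)$ for all $p\in(1,\infty)$, and $\sqrt\rho\in W^{1,2}(\R^N)$.
\end{lemma}

\begin{proof}
Both $\rho$ and $\rho\beta$ belong to every $L^p$. The Fourier transform of \eqref{kolm} gives $\partial_j\rho=\sum_k\mathcal R_j\mathcal R_k(\rho\beta_k)$, and the Riesz transforms $\mathcal R_j$ are bounded on $L^p$ for $1<p<\infty$ \cite[Chapters II--III]{St}. This proves the first claim. Testing with $\log(1+\rho/\e)\in W^{1,2}(\R^N)$ and using the Cauchy-Schwarz inequality, we get $\int\frac{|\nabla\rho|^2}{\rho+\e}\le\int\rho|\beta|^2$. So the functions $\sqrt{\rho+\e}-\sqrt\e\le\sqrt\rho$ are bounded in $W^{1,2}(\R^N)$, and they converge to $\sqrt\rho$ as $\e\to0$.
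\end{proof}

\subsection{The Riesz potential}

Define the symmetric bilinear form $D(\mu,\nu)=\int_{\R^N}(K_\al\ast\mu)\,\nu$.

\begin{lemma}\label{riesz}
\begin{itemize}
\item[i)] If $\mu$ is a bounded probability density, then $K_\al\ast\mu$ is H\"older continuous and $0\le K_\al\ast\mu\le C\|\mu\|_\infty^{1-\al/N}$.
\item[ii)] $D(\nu,\nu)>0$ for every nonzero $\nu\in L^1(\R^N)\cap L^\infty(\R^N)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Splitting the integral at distance $r$ gives $K_\al\ast\mu\le C\|\mu\|_\infty r^\al+r^{\al-N}$, and we take $r=\|\mu\|_\infty^{-1/N}$. For $0<\sigma<\min\{1,\al\}$ we have
\[
|K_\al(x)-K_\al(y)|\le N|x-y|^\sigma\big(K_{\al-\sigma}(x)+K_{\al-\sigma}(y)\big).
\]
Since $K_{\al-\sigma}\ast\mu$ is bounded too, $K_\al\ast\mu$ is $\sigma$-H\"older continuous.

ii) We have $K_\al(x)=c\int_0^\infty t^{\frac{N-\al}2-1}e^{-t|x|^2}dt$, and Gaussians have positive Fourier transforms. Apply the theorems of Fubini and Plancherel.
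\end{proof}

\subsection{The Hamilton-Jacobi-Bellman equation}

We begin with the local gradient bound of Lasry and Lions \cite{LL89}, in the scaled form used in \cite[Theorem 2.5]{CC}. The proof below combines a doubling argument, as in \cite{PQS,CV}, with the Bernstein computation behind the Liouville theorem of \cite{Li}.

\begin{lemma}\label{grad}
If $u\in C^2(\R^N)$ and $|-\Delta u+H(\nabla u)|\le r^{-\g'}$ in $B_r(x)$, then $|\nabla u(x)|^\g\le C(N,\g)\,r^{-\g'}$.
\end{lemma}

\begin{proof}
Replacing $u$ by $r^{\g'-2}u(x+r\,\cdot)$ multiplies both $\Delta u$ and $H(\nabla u)$ by $r^{\g'}$, so we may take $x=0$ and $r=1$. Suppose that functions $u_n$ satisfy the hypothesis and $|\nabla u_n(0)|\to\infty$. Let $2t_n$ be the maximum of $(1-|y|)|\nabla u_n(y)|^{\g-1}$ on $\overline{B_1}$, attained at $y_n$, and let $\delta_n=|\nabla u_n(y_n)|^{1-\g}$. Then $t_n\to\infty$ and $2t_n\delta_n=1-|y_n|$, so $\delta_n\to0$. The functions $v_n=\delta_n^{\g'-2}\big(u_n(y_n+\delta_n\,\cdot)-u_n(y_n)\big)$ satisfy $|\nabla v_n(0)|=1$ and
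\[
|\nabla v_n|^{\g-1}\le2,\qquad|-\Delta v_n+H(\nabla v_n)|\le\delta_n^{\g'}\qquad\text{in }B_{t_n}.
\]
By interior estimates for the Laplacian, a subsequence converges in $C^1_{loc}$ to an entire solution of $\Delta v=H(\nabla v)$ with $|\nabla v(0)|=1$ and $|\nabla v|^{\g-1}\le2$. Where $\nabla v\ne0$, the function $v$ is smooth and $z=\frac12|\nabla v|^2$ satisfies
\[
\Delta z=|\nabla^2v|^2+\nabla H(\nabla v)\cdot\nabla z\ge\tfrac1NH(\nabla v)^2-2|\nabla z|.
\]
At a maximum point of $z-\e\sqrt{1+|y|^2}$ we have $z\ge z(0)=\frac12$, $|\nabla z|\le\e$ and $\Delta z\le N\e$. Hence $(N+2)\e\ge\frac1{N\g^2}$, which is false for small $\e$.
\end{proof}

\begin{lemma}\label{upper}
Let $u\in C^2(\R^N)$ and $\la,k\in\R$. If $-\Delta u+H(\nabla u)+\la\le k$ in $B_r$, then $\la\le k+C(N,\g)\,r^{-\g'}$.
\end{lemma}

\begin{proof}
Multiply by $\p^{\g'}$, with $0\le\p\in C_c^\infty(B_r)$. Integration by parts and Young's inequality give $(\la-k)\int\p^{\g'}\le\frac1{\g'}\int|\g'\nabla\p|^{\g'}$. Take for $\p$ a dilation of a fixed bump function.
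\end{proof}

\begin{lemma}\label{perH}
If $g$ is H\"older continuous on $\T$, then there are $u\in C^2(\T)$ and $\la\ge\min g$ such that $-\Delta u+H(\nabla u)+\la=g$.
\end{lemma}

\begin{proof}
For $v\in C^1(\T)$, let $\la(v)$ be the mean of $g-H(\nabla v)$, and let $Sv$ be the solution with mean zero of $-\Delta(Sv)=g-H(\nabla v)-\la(v)$. By $W^{2,p}$ estimates, $S$ is a continuous compact map of $C^1(\T)$ into itself. By the Leray-Schauder theorem \cite[Theorem 11.3]{GT}, $S$ has a fixed point provided that the solutions of $u=tSu$, $0<t\le1$, form a bounded set.

Such a solution is $C^2$ by Schauder theory, and evaluating its equation at its extrema gives $\min g\le\la(u)\le\max g$. The function $v=t^{\g'-1}u$ solves $-\Delta v+H(\nabla v)=t^{\g'}(g-\la(u))$ in $\R^N$. Lemma \ref{grad}, applied to $v$ with $r^{-\g'}=t^{\g'}(2\|g\|_\infty+1)$, gives $|\nabla u|^\g\le C(2\|g\|_\infty+1)$. As $u$ has mean zero, this is the required bound.
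\end{proof}

\subsection{An explicit $L^\infty$-bound on the density}

We now freeze the coupling. The solvability of the resulting equations is known, as is the boundedness of the density \cite{BM,Ich,CC,MPR,BKR}. Powers of $u$ also serve as Lyapunov functions in \cite{BC}. The point of the next statement is the explicit dependence on $L$.

\begin{prop}\label{key}
Let $L\ge1$, and set $R=L^{1/b}$, $w(x)=R+|x|$ and $\kappa=1+\frac b\g$. For every locally H\"older continuous $f$ with $0\le f\le L$ there are $u_f\in C^2(\R^N)$, a probability density $\rho_f$ and $\la_f\in\R$ such that
\begin{equation}\label{frozen}
-\Delta u_f+H(\nabla u_f)+\la_f=V-f,\qquad\int_{\R^N}\rho_f\,\G_{u_f}\p=0\quad\text{for all }\p\in C_c^\infty(\R^N).
\end{equation}
Moreover, with constants independent of $f$ and $L$,
\begin{gather}
|\la_f|\le CL,\qquad|\nabla u_f|\le Cw^{b/\g},\qquad cw^\kappa\le u_f\le Cw^\kappa,\label{estu}\\
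\rho_f\le C_sL^{N/\g'}(R/w)^s\qquad\text{for every }s>0.\label{estrho}
\end{gather}
\end{prop}

\begin{proof}
We work on the tori $\T_n=\R^N/2n\Z^N$, where there are no boundary terms, and let $n\to\infty$ at the end. Let $Q_n=[-n,n]^N$. The function $w_n=R+\operatorname{dist}(\cdot,2n\Z^N)\ge1$ is periodic, is $1$-Lipschitz, and equals $w$ on $Q_n$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Define a periodic H\"older continuous function $g_n$ by
\[
g_n=\chi(\cdot/n)(V-f)+\big(1-\chi(\cdot/n)\big)w^b\qquad\text{on }Q_n.
\]
By \eqref{V}, $cw_n^b-CL\le g_n\le Cw_n^b$. Let $(u_n,\la_n)$ be given by Lemma \ref{perH} for $g_n$, normalized by $\min u_n=R^\kappa$. Let $\rho_n$ be given by Lemma \ref{perK} for $\beta=\nabla H(\nabla u_n)$. In Steps 1--4 we prove \eqref{estu} and \eqref{estrho} for these objects, with $w_n$ in place of $w$, and we drop the index $n$. Note that $L=R^b\le w^b$ and $\kappa-2<b$.

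\smallskip
\emph{Step 1: the ergodic constant and the gradient.} We have $\la\ge\min g\ge-CL$, and Lemma \ref{upper} in $B_1$ gives $\la\le CL$. Hence there are constants $c_1>0$ and $C_1\ge1$ such that
\begin{equation}\label{rhs}
g-\la\ge 2c_1w^b-C_1L\quad\text{in }\R^N,\qquad|g-\la|\le C_1w(x)^b\quad\text{in each ball }B_1(x).
\end{equation}
Lemma \ref{grad} with $r=(C_1w(x)^b)^{-1/\g'}\le1$ gives $|\nabla u(x)|\le Cw(x)^{b/\g}$.

\smallskip
\emph{Step 2: the growth of $u$.} By \eqref{rhs} there is a constant $A\ge1$ such that $g-\la\ge c_1w^b$ wherever $w\ge AR$. Suppose that $w(x)\ge2AR$ and put $r=w(x)/2\ge1$. In $B_r(x)$ we have $w\ge r\ge AR$. So, for a small constant $\e>0$, the function $\psi(y)=\e r^{\kappa-2}(r^2-|y-x|^2)$ satisfies there
\[
-\Delta\psi+H(\nabla\psi)\le\big(2N\e+(2\e)^\g\big)r^b<c_1r^b\le-\Delta u+H(\nabla u).
\]
Thus $u-\psi$ has no interior minimum in $B_r(x)$. As $\psi=0$ on the boundary, $u(x)\ge R^\kappa+\e r^\kappa$. Together with $u\ge R^\kappa$, this gives $u\ge cw^\kappa$ everywhere. It also shows that $u$ attains its minimum at some $x_0\in Q$ with $|x_0|\le2AR$. Integrating the gradient bound from $x_0$ to $0$, and from $0$ to any $x\in Q$, gives $u\le Cw^\kappa$.

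\smallskip
\emph{Step 3: the moments of $\rho$.} Let $s>0$ and $q=s/\kappa$. We have $\G_uu=-\Delta u+|\nabla u|^\g\ge g-\la$. By Steps 1 and 2,
\[
q\,\frac{|\nabla u|^2}{u}\le C_sw^{\kappa-2}\le c_1w^b+C_s .
\]
Testing the equation for $\rho$ with $u^{q+1}/(q+1)$ and using \eqref{rhs}, we find
\[
0=\int_\T\rho\,u^q\Big(\G_uu-q\,\frac{|\nabla u|^2}u\Big)\ge\int_\T\rho\,u^q\,(c_1w^b-C_sL).
\]
The last factor is at least $-C_sL$ everywhere. It is at least $L$ on $\{w>A_sR\}$, for a large constant $A_s$. Hence the integral of $\rho u^q$ over this set is at most $C_s$ times its integral over the complement. Since $u^q$ is comparable to $w^s$ and $\int_\T\rho=1$, it follows that
\begin{equation}\label{moments}
\int_\T\rho\,w^s\le C_sR^s.
\end{equation}

\smallskip
\emph{Step 4: the pointwise bound.} Let $x$ be a Lebesgue point of $\rho$ and let $r=\frac14w(x)^{-b/\g'}\le\frac14$. By Step 1, $|\beta|=|\nabla u|^{\g-1}\le C/r$ in $B_{4r}(x)$. The ball $B_r(x)$ embeds in $\T$, and $w\ge w(x)/2$ on it. We apply \eqref{harnack}, and then \eqref{moments} with exponent $s+Nb/\g'$:
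\[
\rho(x)\le Cw(x)^{\frac{Nb}{\g'}}\int_{B_r(x)}\rho\le C_s\,w(x)^{\frac{Nb}{\g'}}\Big(\frac R{w(x)}\Big)^{s+\frac{Nb}{\g'}}=C_sL^{\frac N{\g'}}\Big(\frac R{w(x)}\Big)^s.
\]

\smallskip
\emph{Step 5: the limit $n\to\infty$.} On $B_{n/2}$ we have $g_n=V-f$ and $w_n=w$. So $u_n$, $\nabla u_n$ and $\Delta u_n$ are locally bounded, uniformly in $n$. Along a subsequence, $\la_n\to\la_f$, $u_n\to u_f$ in $C^{1,1/2}_{loc}$, and $\rho_n\mathbf 1_{Q_n}\to\rho_f$ weakly-$*$ in $L^\infty$. The estimates pass to the limit, and so do both equations in the sense of distributions. The bound with $s=N+1$ prevents loss of mass, so $\int\rho_f=1$. Finally, $\Delta u_f$ is locally H\"older continuous, and therefore $u_f\in C^2(\R^N)$.
\end{proof}

\section{The Pohozaev identity and nonexistence}\label{sec3}

\begin{proof}[Proof of Theorem \ref{nonex}]
Suppose that such a solution exists. Put $f=K_\al\ast m$, $\beta=\nabla H(\nabla u)$, $E=\int m|\nabla u|^\g$ and $I=D(m,m)$. By the HLS inequality \cite[Chapter V]{St}, convolution with $K_\al$ maps $L^{\frac{2N}{N+\al}}$ into its dual $L^{\frac{2N}{N-\al}}$. Hence $0<I<\infty$ and $f|\nabla m|\in L^1$. Letting $r\to\infty$ in Lemma \ref{upper} gives $\la\le0$.

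Test the Kolmogorov equation with the compactly supported Lipschitz function $\min\{u-s,0\}$ and let $s\to\infty$. Next, multiply the first equation by $m\chi(\cdot/r)$, with $\chi$ the cutoff used above, and let $r\to\infty$, noting that $m|\nabla u|\in L^1$. We obtain in turn
\begin{equation}\label{energy}
\int\nabla u\cdot\nabla m=-E,\qquad E=\g'(\la M+I).
\end{equation}

Let $X\in C_c^\infty(\R^N;\R^N)$. Summing over repeated indices, we have
\begin{equation}\label{stress}
\int\big(-\Delta u+H(\nabla u)+\la\big)X\cdot\nabla m+\int(\nabla m+m\beta)\cdot\nabla(X\cdot\nabla u)=\int T_{ij}\,\partial_iX_j,
\end{equation}
where
\[
T_{ij}=\partial_iu\,\partial_jm+\partial_im\,\partial_ju+m\beta_i\,\partial_ju-\delta_{ij}\big(\nabla u\cdot\nabla m+mH(\nabla u)+\la m\big).
\]
This identity does not use the system. It follows by integration by parts if $m$ is smooth, and by density if $m\in W^{1,1}_{loc}$. By \eqref{mfg}, its left-hand side equals
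\begin{equation}\label{sym}
-\int f\,X\cdot\nabla m=\iint\frac{m(x)m(y)}{|x-y|^{N-\al}}\Big(\dive X(x)-\frac{N-\al}2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big)dx\,dy.
\end{equation}
To check \eqref{sym}, replace $K_\al$ by $(|\cdot|^2+\e)^{(\al-N)/2}$, integrate by parts, symmetrize in $x$ and $y$, and let $\e\to0$ by dominated convergence.

Now take $X(x)=\chi(x/r)\,x$ and let $r\to\infty$. These fields are uniformly Lipschitz, and $T_{ij}\in L^1$ by \eqref{integr}. Dominated convergence in \eqref{stress} and \eqref{sym} gives the Pohozaev identity
\[
(2-N)\int\nabla u\cdot\nabla m+\Big(1-\frac N\g\Big)E-N\la M=\frac{N+\al}2\,I.
\]
By \eqref{energy} it reduces to $(N-2\g'-\al)I=2\g'\la M$. The left-hand side is positive, while $\la\le0$. This is a contradiction.
\end{proof}

\section{Existence of classical solutions}\label{sec4}

\subsection{Comparison of ergodic constants}

The next inequality says that $-\rho_f$ is a supergradient of $f\mapsto\la_f$. It comes from the convexity computation in the uniqueness proof of Lasry and Lions \cite{LL07}.

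\begin{lemma}\label{concave}
Any two triples $(u_f,\rho_f,\la_f)$ and $(u_{\tilde f},\rho_{\tilde f},\la_{\tilde f})$ given by Proposition \ref{key}, possibly for different values of $L$, satisfy
\[
\la_{\tilde f}\le\la_f-\int_{\R^N}(\tilde f-f)\,\rho_f .
\]
In particular, $\la_f$ is determined by $f$.
\end{lemma}

\begin{proof}
Let $\p=u_{\tilde f}-u_f$. Since $H$ is convex,
\[
\G_{u_f}\p\le-\Delta\p+H(\nabla u_{\tilde f})-H(\nabla u_f)=\la_f-\la_{\tilde f}-(\tilde f-f).
\]
The functions $\p$, $\nabla\p$, $\Delta\p$ and $\nabla u_f$ grow at most polynomially, while $\rho_f$ decays faster than any power. After cutting off and mollifying $\p$, we therefore deduce from \eqref{frozen} that $\int\rho_f\,\G_{u_f}\p=0$. It remains to integrate the inequality against $\rho_f$.
\end{proof}

\subsection{Construction of the equilibrium}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the choice of $L$.} For $L\ge1$, let
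\[
h_L(x)=C_{N+1}L^{N/\g'}\big(1+L^{-1/b}|x|\big)^{-N-1}
\]
be the right-hand side of \eqref{estrho} for $s=N+1$, and let $\A_L$ be the set of probability densities $\mu\le h_L$. Let $(u_0,\rho_0,\la_0)$ be given by Proposition \ref{key} for $f=0$ and $L=1$. Since $h_1\le h_L$, every $\A_L$ contains $\rho_0$. By Lemma \ref{riesz} there is $C_0=C_0(N,\al,\g,C_V,b)$ such that
\[
0\le K_\al\ast\mu\le C_0L^\theta\quad\text{for all }\mu\in\A_L,\qquad\text{where }\theta=\frac{N-\al}{\g'}.
\]
In case i we have $\theta<1$, and we take $L=\max\{1,(C_0M)^{1/(1-\theta)}\}$. In case ii we take $M_0=1/C_0$ and $L=1$. Either way $C_0ML^\theta\le L$. So for each $\mu\in\A_L$, Proposition \ref{key} applies to the H\"older continuous function $f[\mu]:=MK_\al\ast\mu$ and yields a density $\rho_{f[\mu]}\in\A_L$.

\smallskip
\emph{Step 2: minimization.} We claim that
\[
\Phi(\mu):=\la_{f[\mu]}+\frac M2D(\mu,\mu)
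\]
attains its minimum on $\A_L$. Take a minimizing sequence $\mu_n$ that converges weakly-$*$ in $L^\infty$ to some $\mu$. Since $0\le\mu_n\le h_L\in L^1$, we have $\int\mu_n\psi\to\int\mu\psi$ for every $\psi\in L^1+L^\infty$. The choice $\psi=1$ shows that $\mu\in\A_L$, and the choice $\psi=K_\al(x-\cdot)$ shows that $f[\mu_n]\to f[\mu]$ pointwise. We now use Lemma \ref{concave} in both directions, together with the identity $D(\mu_n,\mu_n)-D(\mu,\mu)=D(\mu_n-\mu,\mu_n+\mu)$, and get
\[
|\Phi(\mu_n)-\Phi(\mu)|\le2\int_{\R^N}\big|f[\mu_n]-f[\mu]\big|\,h_L .
\]
The right-hand side tends to $0$ by dominated convergence, so $\mu$ is a minimizer.

\smallskip
\emph{Step 3: the minimizer is an equilibrium.} Let $\rho=\rho_{f[\mu]}$. Since $\rho\in\A_L$, minimality and Lemma \ref{concave} give
\[
0\le\Phi(\rho)-\Phi(\mu)\le-MD(\rho-\mu,\rho)+\frac M2D(\rho-\mu,\rho+\mu)=-\frac M2D(\rho-\mu,\rho-\mu).
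\]
By Lemma \ref{riesz} ii), $\rho=\mu$. Hence, by \eqref{frozen}, the triple $(u,m,\la):=(u_{f[\mu]},M\mu,\la_{f[\mu]})$ solves \eqref{mfg}.

\smallskip
\emph{Step 4: regularity and estimates.} By \eqref{estrho}, $m$ decays faster than any power, while $V$ and $\nabla u$ grow at most polynomially. So $Vm$, $m|\nabla u|^\g$ and $m|\nabla u|^2$ are integrable. By Lemma \ref{regK} the solution is classical and $\sqrt m\in W^{1,2}(\R^N)$. Then $|\nabla u||\nabla m|=2\sqrt m\,|\nabla u|\,|\nabla\sqrt m|\in L^1(\R^N)$, which completes the proof of \eqref{integr}.

The bounds \eqref{growth} follow from \eqref{estu}, with a constant that also depends on $L$, and thus on $M$. It remains to bound $M$ in terms of $\la$. Since $\rho_0\le h_1$, at least half of the mass of $\rho_0$ lies in a ball of radius $C$, so that $D(\rho_0,\rho_0)\ge c$. By minimality and Lemma \ref{concave},
\[
\la\le\Phi(\mu)\le\Phi(\rho_0)\le\la_0-\frac M2D(\rho_0,\rho_0)\le C-cM.
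\]
Therefore $M\le C(1+|\la|)$, and the constant in \eqref{growth} depends only on $C_V,b,\g,N,\la,\al$.
\end{proof}

\begin{obs}
As in \cite{BC}, the number $\la$ is the generalized principal eigenvalue, that is, the largest $\la'$ for which $-\Delta v+H(\nabla v)+\la'=V-K_\al\ast m$ has a solution $v\in C^2(\R^N)$. Indeed, by Lemma \ref{grad} the gradient of any such $v$ grows at most polynomially. The proof of Lemma \ref{concave} then applies to $\p=v-u$ and gives $\la'\le\la$.
\end{obs}

\end{document}
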